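\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TAQ}{\mathrm{TAQ}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\tmf}{\mathrm{tmf}}
\numberwithin{equation}{section}

\title{Higher and Iterated Topological Hochschild Homology of $\ko$ and $\tmf$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loday construction, topological modular forms, topological Andr\'e--Quillen homology}

\begin{document}

\begin{abstract}
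We determine the homotopy ring of the Loday construction of $\ko$ and of $\tmf$, with
$\F_2$-coefficients, over every connected space of finite type. This gives their higher and iterated
topological Hochschild homology and their topological Andr\'e--Quillen homology with these
coefficients. A coaction built from derivations of the ring rules out all differentials and
multiplicative extensions in a spectral sequence. Working at odd primes, we then prove that none of
$\ku$, $\ko$ and $\tmf$ is stable in the sense of Lindenstrauss and Richter.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $\Ee_\infty$ ring spectrum and let $X$ be a pointed space. The Loday construction
$X\otimes R$ is the colimit, in $\Ee_\infty$ rings, of the constant diagram on $X$ with value $R$. The
circle gives $\THH(R)$ and the sphere $S^n$ gives higher $\THH$. The torus $T^n$ gives the $n$-fold
iterate of $\THH$, which receives the trace from $n$-fold iterated algebraic $K$-theory. Given a map
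$R\to\F_p$, we put
\[\LL_X(R;\F_p)=(X\otimes R)\otimes_R\F_p.\]
We study these spectra for connective $K$-theory and connective topological modular forms.

For the circle, the mod $2$ homology of $\THH(\ko)$ and $\THH(\tmf)$ is due to Angeltveit--Rognes
\cite{AR05}. Beyond the circle, most known computations concern discrete rings.
Dundas--Lindenstrauss--Richter \cite{DLR18} treated spheres for $\F_p$ and for number rings. Veen
\cite{Vee18} treated $\F_p$ on tori of small dimension, and Zha \cite{Zha26} recently settled all tori
for $\F_p$ at odd primes. For topological Andr\'e--Quillen homology ($\TAQ$) of Eilenberg--MacLane
spectra, see Barlasov \cite{Bar26}. There are also results for Thom spectra \cite{Sch11}, for periodic
complex $K$-theory \cite{Sto20}, and for some relative constructions \cite{HHLRZ18}. For $\ko$ and
$\tmf$ we know of no computation for all spheres, for tori, or of $\TAQ$.

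In the known cases a torus gives the same answer as the wedge of spheres on its cells, and this led to
a general question. Lindenstrauss and Richter \cite{LR22} call $R$ \emph{stable} if
$\Sigma X\simeq\Sigma Y$ implies $X\otimes R\simeq Y\otimes R$, and they ask which rings are stable.
They prove that the periodic theories $\mathrm{KU}$ and $\mathrm{KO}$ are. Counterexamples are known
among truncated polynomial algebras \cite{DT18,HKLRZ22}. To our knowledge, the question has been open for
the connective theories.

To state our results, call a sequence $J=(j_1,\dots,j_s)$ \emph{admissible} if $j_r\geq2j_{r+1}$ for
all $r<s$. Put $|J|=\sum j_r$ and $e(J)=j_1-j_2-\dots-j_s$. The empty sequence is allowed, with
$|J|=e(J)=0$. We use the following numerical data.
\[
\begin{array}{c|c|c|c}
R & h & m_1,\dots,m_{h+2} & \ell_1,\dots,\ell_{h+2}\\ \hline
\ko & 1 & 4,\ 6,\ 7 & 6,\ 8,\ 10\\
\tmf & 2 & 8,\ 12,\ 14,\ 15 & 10,\ 14,\ 16,\ 18
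\end{array}
\]
Let $\mathcal J(R)$ be the set of pairs $(i,J)$, where $1\leq i\leq h+2$ and $J$ is admissible and
either empty or with last entry at least $\ell_i$. Define
\[C_1=\Lambda(\lambda_1,\dots,\lambda_{h+1})\otimes\F_2[\mu],\qquad |\lambda_i|=m_i+1,\quad |\mu|=m_{h+2}+1.\]
For $n\geq2$, let $C_n$ be the exterior algebra over $\F_2$ with one generator of degree $n+m_i+|J|$
for each $(i,J)\in\mathcal J(R)$ with $e(J)\leq n+m_i$.

\begin{thm}\label{thm:main}
Let $R$ be $\ko$ or $\tmf$. Let $X$ be a connected pointed space whose mod $2$ Betti numbers $b_n$ are
finite. There is an isomorphism of graded $\F_2$-algebras
\[\pi_*\LL_X(R;\F_2)\cong\bigotimes_{n\geq1}C_n^{\otimes b_n}.\]
\end{thm}

\begin{cor}\label{cor:main}
Let $R$ and $X$ be as above.
\begin{enumerate}
\item For $n\geq1$ we have $\pi_*\LL_{S^n}(R;\F_2)\cong C_n$ and
$\pi_*\LL_{T^n}(R;\F_2)\cong\bigotimes_{j=1}^nC_j^{\otimes\binom nj}$.
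\item As graded vector spaces,
$H_*(X\otimes R;\F_2)\cong H_*(R;\F_2)\otimes\bigotimes_nC_n^{\otimes b_n}$.
\item $\TAQ_*(R;\F_2)$ has a basis with one element of degree $m_i+|J|$ for each
$(i,J)\in\mathcal J(R)$.
\end{enumerate}
\end{cor}

Thus the mod $2$ homology groups cannot detect a failure of stability for $\ko$ or $\tmf$. Odd primes
do detect one.

\begin{thm}\label{thm:odd}
None of $\ku$, $\ko$ and $\tmf$ is stable. More precisely, let $(R,p,q,d)$ be one of
\[(\ku,\ p\geq3,\ p-1,\ 2),\qquad(\ko,\ p\geq5,\ \tfrac{p-1}2,\ 4),\qquad(\tmf,\ 3,\ 2,\ 8).\]
\begin{enumerate}
\item There are simply connected finite complexes $X$, $Y$ with $\Sigma X\simeq\Sigma Y$ such that
$H_n(X\otimes R;\F_p)$ and $H_n(Y\otimes R;\F_p)$ have different dimensions for some $n$.
\item In degree $q(d+1)$, the group $\pi_*\LL_{T^q}(R;\F_p)$ has smaller dimension than the
corresponding group for the wedge of spheres on the cells of $T^q$.
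\end{enumerate}
\end{thm}

For $\ku$ and $p=3$ one may take $X=S^8\vee(S^8\times S^8)$, $Y=S^8\vee S^8\vee S^8\vee S^{16}$ and
$n=30$. We make no claim about $\ku$ at $2$, $\ko$ at $3$, or $\tmf$ at primes $p\geq5$.

The plan of the proof of Theorem \ref{thm:main} comes from \cite{Zha26}. There, coproducts force the
target of a lowest differential to be primitive. The common kernel of a family of derivations, on a
suitable subalgebra, consists of $p$th powers of polynomials in the B\"okstedt classes. Extensions are
then removed by subtracting a $p$th root. Zha's coproducts and derivations come from the circles of a
torus, and a general space has no such symmetries. We obtain them from the ring instead. We show that
every derivation of $R$ with values in a shift of $\F_2$ lifts to one with values in a shift of
$\F_2\otimes R$. These lifts assemble into a coaction that is defined for all $X$ at once.

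\subsection*{Organization}
Section \ref{sec2} collects the known results that we use. Section \ref{sec3} sets up the spectral
sequence and its coaction. Differentials are treated in Section \ref{sec4} and extensions in Section
\ref{sec5}, where Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved. Section \ref{sec6}
proves Theorem \ref{thm:odd}.

\subsection*{Conventions}
We use the $\infty$-categorical foundations of \cite{HA}.
\begin{enumerate}
\item The letter $k$ denotes a prime field and also its Eilenberg--MacLane spectrum. We have $k=\F_2$
from Theorem \ref{thm:AR} to the end of Section \ref{sec5}.
\item An \emph{augmented algebra} is a connective $\Ee_\infty$-$k$-algebra $A$ with an augmentation
$\epsilon\colon A\to k$, whose fiber is written $\bar A$. Tensor products of $k$-modules are over $k$.
\item We write $D_m=k\oplus k[m]$ for the trivial square-zero extension, and $L$ for cotangent
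complexes. Thus $\TAQ(R;k)=k\otimes_RL_R$.
\item For a vector space $U$, we write $SU$, $\Lambda U$ and $\Gamma U$ for the symmetric, exterior and
divided power algebras. These functors are applied levelwise to simplicial vector spaces.
\item We write $\St$ for the mod $2$ Steenrod algebra and $\zeta_i\in\St_*$ for the conjugate Milnor
generators.
\end{enumerate}

\section{Recollection on Loday constructions and symmetric powers}\label{sec2}

We first recall the reduced Loday construction and its value on the circle. We then record some facts
about simplicial commutative algebras.

\begin{Def}
Let $A$ be an augmented algebra and $X$ a pointed space. Write $X\otimes_kA$ for the Loday construction
in $\Ee_\infty$-$k$-algebras, and put $X\odot A=(X\otimes_kA)\otimes_Ak$.
\end{Def}

This is the tensor of a pointed space with an object of the pointed category of augmented algebras.
Hence it preserves colimits in each variable. In particular, it turns wedges of spaces and tensor
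products of algebras into tensor products. The natural map $X\wedge\bar A\to X\odot A$ gives a
suspension
\[\sigma\colon\widetilde H_*(X;k)\otimes\pi_*\bar A\longrightarrow\pi_*(X\odot A).\]
For $X=S^1$ we abbreviate $\sigma([S^1]\otimes x)$ to $\sigma x$. If $R\to k$ is a map of connective
$\Ee_\infty$ rings and $A=k\otimes R$, then base change gives
\[X\otimes_kA\simeq k\otimes(X\otimes R),\qquad X\odot A\simeq\LL_X(R;k).\]

\begin{thm}[{\cite[\S5, \S6]{AR05}}]\label{thm:AR}
Let $k=\F_2$, let $R$ be $\ko$ or $\tmf$, and let $A=k\otimes R$. Put $x_i=\zeta_i^{2^{h+2-i}}$ for
$1\leq i\leq h+2$, so that $|x_i|=m_i$.
\begin{enumerate}
\item The map $R\to k$ identifies $\pi_*A$ with
$k[x_1,\dots,x_{h+2},\zeta_{h+3},\zeta_{h+4},\dots]\subset\St_*$. The algebra $\St_*$ is free over
$\pi_*A$, and $\St_*\otimes_{\pi_*A}k$ is dual to the Hopf subalgebra $\St(h)\subset\St$.
\item $\pi_*(S^1\odot A)=\Lambda(\sigma x_1,\dots,\sigma x_{h+1})\otimes k[\sigma x_{h+2}]$.
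\item $\pi_*\THH(k)=k[\nu]$ with $|\nu|=2$, and $S^1\odot A\to\THH(k)$ sends $\sigma x_{h+2}$ to
$\nu^{2^{h+1}}$.
\end{enumerate}
\end{thm}

The homology of $\tmf$ in (1) is established in \cite{Mat16}, and the ring in (3) is B\"okstedt's. We
keep this meaning of $R$ and $A$ until the end of Section \ref{sec5}.

Let $K(n)$ be the simplicial $k$-vector space whose only homotopy group is $k$ in degree $n$.

\begin{thm}[{\cite{Dwy80}; see also \cite[\S2]{Goe90}}]\label{thm:Dwyer}
In the homotopy ring of a simplicial commutative $k$-algebra, every class of positive degree has square
zero. For $n\geq1$, the ring $\pi_*SK(n)$ is exterior on one class for each admissible
$I=(i_1,\dots,i_s)$ that has $e(I)\leq n$ and is empty or has $i_s\geq2$. This class lies in
$\pi_{n+|I|}S^{2^s}K(n)$.
\end{thm}

There are algebra maps $SU\to\Lambda U\to\Gamma U$ extending the identity of $U$. Part (1) of the next
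lemma is the d\'ecalage of Quillen and Illusie \cite[I.4.3.2]{Ill71}. The vanishing of Frobenius used in
(2) is also well known; compare \cite[\S11]{BS17}.

\begin{lem}\label{lem:inj}
Let $V$ be a simplicial $k$-vector space.
\begin{enumerate}
\item There are isomorphisms $\pi_s\Lambda^wV\cong\pi_{s+w}S^w(\Sigma V)$ and
$\pi_s\Gamma^wV\cong\pi_{s+w}\Lambda^w(\Sigma V)$, compatible with the maps $\Lambda\to\Gamma$ and
$S\to\Lambda$.
\item If $\pi_0V=0$, then $\pi_*SV\to\pi_*\Lambda V$ is injective.
\item The map $\pi_*\Lambda V\to\pi_*\Gamma V$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
For a vector space $U$, let $NU$ be its nerve. Then $S(NU)$ and $\Lambda(NU)$ are the bar constructions
of $SU$ and $\Lambda U$. Their homotopy rings are naturally
\[\mathrm{Tor}^{SU}(k,k)=\Lambda U\qquad\text{and}\qquad\mathrm{Tor}^{\Lambda U}(k,k)=\Gamma U,\]
with weight $w$ concentrated in degree $w$. The map between them is an algebra map that is the identity
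in weight one. Now $\Sigma V$ is the diagonal of the bisimplicial vector space $NV$. In each weight the
two bisimplicial spectral sequences have a single row, which gives (1).

For (2), consider the linear map $F\colon V\to S^2V$ given by $v\mapsto v^2$. Its composite with a
pointed map $S^n\to V$ factors through the diagonal $S^n\to S^n\wedge S^n$, which is null for $n\geq1$.
So $F$ is zero on homotopy groups. Since $k$ is a field, $F$ is null-homotopic. The algebra $SV$ is
levelwise free over $SV$ through the map induced by $F$, and the quotient is $\Lambda V$. Thus
$\Lambda V$ is the homotopy pushout of $SV\leftarrow SV\to k$. The null-homotopy gives an equivalence
$\Lambda V\simeq SV\otimes S(\Sigma V)$ under $SV$, which proves (2).

Part (3) follows from (1) and from (2) applied to $\Sigma V$.
\end{proof}

\section{The spectral sequence and its coaction}\label{sec3}

Fix $X$ as in Theorem \ref{thm:main}. We construct the spectral sequence in Subsection \ref{sub1} and the
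coaction in Subsection \ref{sub2}. Its coinvariants are found in Subsection \ref{sub3}.

\subsection{The construction of $E^r_{*,*}$}\label{sub1}
We resolve $X$ by wedges of circles, as in the representation homology of Berest--Ramadoss--Yeung
\cite{BRY22}. Kan's loop group \cite{Kan58} is a levelwise free simplicial group $G_\bullet$ with
$X\simeq|BG_\bullet|$. The simplicial vector space $V=H_1(BG_\bullet;k)$ satisfies
$\pi_sV\cong\widetilde H_{s+1}(X;k)$.

For any augmented algebra $B$ we have $X\odot B\simeq|BG_\bullet\odot B|$. The skeletal filtration gives
a multiplicative first quadrant spectral sequence
\[E^2_{s,t}(B)=\pi_s\pi_t(BG_\bullet\odot B)\Longrightarrow\pi_{s+t}(X\odot B),\qquad
d^r\colon E^r_{s,t}\to E^r_{s-r,t+r-1},\]
which is natural in $B$. The column $E^\infty_{0,*}(B)$ is a subring of the abutment. The shuffle map
\begin{equation}\label{eq:kunneth}
E^r(B)\otimes E^r(B')\longrightarrow E^r(B\otimes B')
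\end{equation}
is an isomorphism for $r=2$ by the Eilenberg--Zilber and K\"unneth theorems. It is therefore an
isomorphism for $2\leq r\leq\infty$.

\begin{prop}\label{prop:E2}
There is an isomorphism of bigraded algebras
\[E^2(A)\cong(\pi_*\Lambda V)^{\otimes(h+1)}\otimes\pi_*SV,\]
where $V$ has internal degree $m_i+1$ in the $i$th factor. Let $P=S(\pi_0V)\subset E^2_{0,*}(A)$ be the
polynomial algebra in the last factor. Then $E^2(A)=P\otimes E$, where $E$ is exterior on bihomogeneous
generators. With the total grading, $E^2(A)\cong\bigotimes_nC_n^{\otimes b_n}$ as algebras.
\end{prop}

\begin{proof}
Let $G$ be a free group and put $U=H_1(BG;k)$. The classes $\sigma(v\otimes x_i)$ depend linearly and
naturally on $v\in U$. Since $BG$ is a wedge of circles, Theorem \ref{thm:AR}(2) shows that they define
a natural isomorphism
\[(\Lambda U)^{\otimes(h+1)}\otimes SU\cong\pi_*(BG\odot A).\]
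This proves the first claim.

By the Dold--Kan theorem, $V$ is homotopy equivalent to $\bigoplus_nK(n-1)^{\oplus b_n}$. The functors
$S$ and $\Lambda$ preserve homotopy equivalences and turn sums into tensor products. So we may assume
$V=K(n-1)$. For $n=1$ we get $C_1$. For $n\geq2$ we get a connected commutative Hopf algebra of finite
type, in which elements of positive degree have square zero by Theorem \ref{thm:Dwyer}. By Borel's
theorem \cite[\S7]{MM65} it is exterior on any homogeneous lift of a basis of its indecomposables, and we
may choose this lift bihomogeneous. The degrees of the generators are determined by the Poincar\'e
series, which we now compute.

Let $i\leq h+1$ and $m=m_i$. By Lemma \ref{lem:inj}(1), the $i$th factor is additively $\pi_*SK(n)$ with
weight $w$ shifted up by $mw$. By Theorem \ref{thm:Dwyer}, it has the Poincar\'e series of an exterior
algebra on classes of degree $n+|I|+2^sm$. Put $j_r=i_r+2^{s-r}m$. Then this degree is $n+m+|J|$. The
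conditions on a nonempty $I$ say exactly that $J$ is admissible, $j_s\geq m+2=\ell_i$ and
$e(J)\leq n+m$.

Now let $m=m_{h+2}$. The last factor is $\pi_*SK(n-1)$ with weight $w$ shifted up by $(m+1)w$. Put
$j_r=i_r+2^{s-r}(m+1)$. The degree is again $n+m+|J|$, and the conditions become $j_s\geq m+3=\ell_{h+2}$
and $e(J)\leq n+m$. Together these are the generators of $C_n$.
\end{proof}

Put $D=D_{m_1}\otimes\dots\otimes D_{m_{h+2}}$, and let $y_i\in\pi_{m_i}D$ be the generator of the $i$th
factor.

\begin{lem}\label{lem:D}
We have $E^2(D)\cong(\pi_*\Gamma V)^{\otimes(h+2)}$, and $d^r=0$ on $E^r(D)$ for all $r\geq2$. In both
$E^2(D)$ and $\pi_*(X\odot D)$, every element of positive degree has square zero.
\end{lem}

\begin{proof}
By \eqref{eq:kunneth} it suffices to treat one factor $D_m$. It is modeled by the graded commutative
algebra $k[y]/(y^2)$ with $|y|=m$. For a pointed simplicial set $Y$, the algebra $Y\odot D_m$ is
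therefore the realization of $\Lambda(\tilde kY)$, where $\tilde kY$ denotes reduced chains and has
internal degree $m$. It is naturally graded by weight.

Let $G$ be free and $U=H_1(BG;k)$. The natural map $\tilde kBG\to NU$ is a weak equivalence. As in the
proof of Lemma \ref{lem:inj}, this gives $\pi_*(BG\odot D_m)\cong\Gamma U$, with weight $w$ concentrated
in degree $w(m+1)$. So $E^2(D_m)=\pi_*\Gamma V$. Each weight occupies a single row, so there are no
differentials.

Squaring is additive, so the last claim may be checked on homogeneous elements. For elements of positive
simplicial degree it follows from Theorem \ref{thm:Dwyer}. It remains to note that
$\pi_0\Lambda(\tilde kX)=k$, since $X$ is connected, and that squares vanish in the augmentation ideal of
$\pi_0\Gamma V=\Gamma(\pi_0V)$.
\end{proof}

\subsection{Derivations and the coaction}\label{sub2}
We regard $A=k\otimes R$ as an $R$-module through its second factor. The following splitting is a
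standard consequence of Theorem \ref{thm:AR}(1). We include the argument because the coaction depends on
it.

\begin{lem}\label{lem:split}
There is an equivalence of $R$-modules $A\simeq\bigoplus_\alpha k[n_\alpha]$ under which $\epsilon$ is the
projection onto one summand. In particular, $\epsilon$ has an $R$-linear section.
\end{lem}

\begin{proof}
For an $R$-module $M$, let $H_R^*(M)$ be the graded group of $R$-module maps from $M$ to shifts of $k$.
It is dual to $\pi_*(k\otimes_RM)$. We have $k\otimes_Rk\simeq(k\otimes k)\otimes_Ak$. By Theorem
\ref{thm:AR}(1), the forgetful ring map $H_R^*(k)\to\St$ is therefore injective with image $\St(h)$. By
adjunction, $H_R^*(A)=\St$. Here $\epsilon$ corresponds to $1$, and $H_R^*(k)$ acts by left
multiplication.

The algebra $\St$ is free as a left $\St(h)$-module \cite[\S4]{MM65}. Choose a homogeneous basis that
contains $1$, with degrees $n_\alpha$. It defines an $R$-module map
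\[A\longrightarrow\prod_\alpha k[n_\alpha]\simeq\bigoplus_\alpha k[n_\alpha]\]
that is an isomorphism on $H_R^*$. Its cofiber $C$ is bounded below, satisfies $k\otimes_RC=0$, and has
homotopy groups killed by $4$. A lowest nonzero group $\pi_nC$ would satisfy
$\pi_nC/2=\pi_n(k\otimes_RC)=0$, which is impossible. Hence $C=0$.
\end{proof}

\begin{prop}\label{prop:coaction}
There is a map of augmented algebras $\psi\colon A\to A\otimes D$ such that
$(1\otimes\epsilon)\psi\simeq\mathrm{id}$ and such that $\theta=(\epsilon\otimes1)\psi$ sends $x_i$ to
$y_i$ for every $i$.
\end{prop}

\begin{proof}
The module $\bar A$ is $2^{h+1}$-connective. By \cite[Theorem 7.4.3.12]{HA}, the map
\[\bar A\longrightarrow k\otimes_AL_{A/k}\simeq k\otimes_RL_R\]
is an isomorphism on homotopy groups in degrees below $2^{h+2}$. Since $m_i<2^{h+2}$, there is a
$k$-linear map $k\otimes_RL_R\to k[m_i]$ that is nonzero on $x_i$. It corresponds to an $R$-linear map
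$L_R\to k[m_i]$. Composing with the section of Lemma \ref{lem:split} gives an $R$-linear map
$L_R\to A[m_i]$.

Since $L_{A/k}\simeq A\otimes_RL_R$, this is a $k$-linear derivation of $A$ with values in $A[m_i]$. In
other words, it is a map of $k$-algebras
\[\psi_i\colon A\longrightarrow A\oplus A[m_i]\simeq A\otimes D_{m_i}\]
with $(1\otimes\epsilon)\psi_i\simeq\mathrm{id}$. The composite $(\epsilon\otimes1)\psi_i$ is the
derivation with which we started, so it is nonzero on $x_i$.

Let $\psi$ be obtained by applying $\psi_1,\dots,\psi_{h+2}$ in turn to the factor $A$. Projecting $D$
onto its $i$th factor recovers $\psi_i$. Since $\pi_{m_i}D$ is spanned by $y_i$, we get
$\theta(x_i)=y_i$.
\end{proof}

We call $\psi$ the coaction, although we do not need it to be coassociative. By \eqref{eq:kunneth} it
induces a multiplicative map of spectral sequences
\[\psi\colon E^r(A)\longrightarrow E^r(A)\otimes E^r(D),\]
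which converges to the map $\pi_*(X\odot A)\to\pi_*(X\odot A)\otimes\pi_*(X\odot D)$. We call $z$
\emph{coinvariant} if $\psi(z)=z\otimes1$.

\subsection{Coinvariants}\label{sub3}
Let $P^{(2)}\subset P$ be the subring of squares.

\begin{lem}\label{lem:coinv}
The coinvariant elements of $E^2(A)$ are exactly the elements of $P^{(2)}$.
\end{lem}

\begin{proof}
For homogeneous $z$ we have $\psi(z)=z\otimes1+\sum z'\otimes z''$ with $|z''|>0$. By Lemma \ref{lem:D},
squares are therefore coinvariant.

For the converse we first describe $\theta$. By naturality of $\sigma$, it sends $\sigma(v\otimes x_i)$
to $\sigma(v\otimes y_i)$ in every simplicial degree. So $\theta\colon E^2(A)\to E^2(D)$ is the tensor
product of $h+1$ copies of $\pi_*\Lambda V\to\pi_*\Gamma V$ with the composite
\[\pi_*SV\longrightarrow\pi_*\Lambda V\longrightarrow\pi_*\Gamma V.\]
Write $V\simeq\pi_0V\oplus V'$ with $\pi_0V'=0$. The first map in this composite is the tensor product of
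$S(\pi_0V)\to\Lambda(\pi_0V)$ and $\pi_*SV'\to\pi_*\Lambda V'$. Lemma \ref{lem:inj} now shows that
$\theta$ induces an injection
\[E^2(A)\otimes_{P^{(2)}}k\longrightarrow E^2(D).\]

The algebra $E^2(A)=P\otimes E$ is free over $P^{(2)}$. Choose a homogeneous basis $\{b\}$ that contains
$1$. Then the classes $\theta(b)$ are linearly independent. Let $z=\sum a_bb$ be nonzero and coinvariant,
with $a_b\in P^{(2)}$. Let $n$ be the largest total degree of a basis element with $a_b\neq0$. We have
$\psi(a_b)=a_b\otimes1$. Moreover, $\psi(b)$ is $1\otimes\theta(b)$ plus terms whose second factor has
degree less than $|b|$. So the part of $\psi(z)$ whose second factor has degree $n$ is
\[\sum_{|b|=n}a_b\otimes\theta(b)\neq0.\]
Since $\psi(z)=z\otimes1$, this forces $n=0$. Hence $z\in P^{(2)}$.
\end{proof}

\section{Vanishing of differentials}\label{sec4}

Lemma \ref{lem:coinv} will show that a lowest differential must hit an element of $P^{(2)}$. We therefore
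begin by proving that no element of $P$ is hit. The tool is the Tate-valued Frobenius of Nikolaus--Scholze
\cite[\S IV.1]{NS18}. Iterated Tate constructions are used for a related purpose by Yuan \cite{Yua21}. In
this section $C_2$ denotes the group of order two.

Let $B$ be an $\Ee_\infty$-$k$-algebra with trivial $C_2$-action. Then $\pi_*B^{hC_2}=\pi_*B[[t]]$ with
$|t|=-1$, and $B^{tC_2}=B^{hC_2}[t^{-1}]$. The multiplication of the topological group $BC_2$ gives a map
of $\Ee_\infty$-$B$-algebras
\[B^{hC_2}\longrightarrow(B^{hC_2})^{BC_2}\longrightarrow(B^{tC_2})^{BC_2}.\]
It sends $t$ to $t+s$, where $s$ generates $H^1(BC_2;k)$. This element is a unit in $\pi_*B((t))[[s]]$, so
the map extends to
\[\tau\colon B^{tC_2}\longrightarrow(B^{tC_2})^{BC_2}.\]
Evaluating $\tau$ at the base point gives the identity. Let $\varphi\colon B\to B^{tC_2}$ be the
Frobenius. The adjoint of $\tau\varphi$ is a map of $\Ee_\infty$ rings
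\[\Phi_B\colon BC_2\otimes B\longrightarrow B^{tC_2}.\]
It is natural in $B$, and its restriction to the copy of $B$ at the base point is $\varphi$.

\begin{lem}\label{lem:tate}
\begin{enumerate}
\item For $x\in\pi_2B$, we have $\varphi(x)\in x^2t^2+t^3\pi_*B[[t]]$.
\item The composite $g\colon\THH(k)\to BC_2\otimes k\xrightarrow{\Phi_k}k^{tC_2}$, whose first map is
induced by the nontrivial loop, sends $\nu$ to $t^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Tate diagonal of the spectrum $S^2$ is induced by the diagonal $S^2\to S^2\wedge S^2$. This is the
inclusion of the fixed points into a representation sphere, with Euler class $t^2$. So $\varphi(x)$ is
$t^2$ times the total power of $x$ in $\pi_4B^{hC_2}$. The constant term of the total power is $x^2$,
which proves (1).

For (2), put $T=k^{tC_2}$. Since $\pi_2T$ is spanned by $t^{-2}$, we need only show that $g(\nu)\neq0$.
Suppose that $g(\nu)=0$. Then $g$ vanishes on homotopy in positive degrees. It is $k$-linear when $k$ acts
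on $T$ through $\varphi$, and a $k$-linear map is determined by its effect on homotopy groups. So $g$
factors through the collapse map $\THH(k)\to k$. Consequently the composite
\[S^1_+\wedge k\longrightarrow\THH(k)\xrightarrow{\ g\ }T\]
is null on the summand $\Sigma k$.

This composite is adjoint to $\tau\varphi$ restricted to $S^1\subset BC_2$. On the summand $\Sigma k$ it
is therefore adjoint to $\partial\varphi$, where $\partial\colon T\to\Sigma^{-1}T$ is the coefficient of
$s$ in $\tau$. The map $\partial$ is $k$-linear for the standard module structure, and
$\partial(t^j)=jt^{j-1}$. In particular $\partial(t^{-1})=t^{-2}$. By \cite[Theorem IV.1.15]{NS18}, the
component of $\varphi$ at $t^{-1}$ in the standard splitting of $T$ is $\mathrm{Sq}^1$. So the component
of $\partial\varphi$ at $t^{-2}$ is $\mathrm{Sq}^1\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:indep}
The edge map $P\to\pi_*(X\odot A)$ is injective.
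\end{prop}

\begin{proof}
Put $B_n=(BC_2)^n\otimes k$. Let $\nu_i\in\pi_2B_n$ be the image of $\nu$ under the $i$th coordinate loop.
We show by induction on $n$ that $\nu_1,\dots,\nu_n$ are algebraically independent. The case $n=0$ is
trivial. For the inductive step, consider
\[\Phi=\Phi_{B_n}\colon B_{n+1}\simeq BC_2\otimes B_n\longrightarrow B_n^{tC_2}.\]
By Lemma \ref{lem:tate} and naturality, $\Phi(\nu_{n+1})=t^{-2}$, and $\Phi(\nu_i)$ has leading term
$\nu_i^2t^2$ for $i\leq n$. Let $f=\sum_jf_j(\nu_1,\dots,\nu_n)\nu_{n+1}^j$ be a nonzero homogeneous
polynomial of degree $N$. Let $j$ be maximal with $f_j\neq0$. The coefficient of $t^{2N-4j}$ in $\Phi(f)$
is $f_j^2$, which is nonzero by induction. So $f$ is nonzero in $\pi_*B_{n+1}$.

Now choose loops $a_1,\dots,a_n$ in $X$ that represent a basis of $H_1(X;k)$. Choose a pointed map
$X\to(BC_2)^n$ that sends them to the coordinate loops. Together with $R\to k$ it induces a ring map
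$X\odot A\to B_n$. The generators of $P$ map under the edge map to the classes
$\sigma(a_i\otimes x_{h+2})$. By Theorem \ref{thm:AR}(3), these map to the algebraically independent
classes $\nu_i^{2^{h+1}}$.
\end{proof}

\begin{thm}\label{thm:collapse}
The spectral sequence $E^r(A)$ has no nonzero differential for $r\geq2$.
\end{thm}

\begin{proof}
Suppose that it has one, and let $r$ be minimal with $d^r\neq0$. Then $E^r(A)=E^2(A)$. Choose $z$ of
least total degree with $d^rz\neq0$, and write
\[\psi(z)=z\otimes1+\sum z'\otimes z'',\qquad|z'|<|z|.\]
We have $d^rz'=0$ by minimality and $d^rz''=0$ by Lemma \ref{lem:D}. Hence $\psi(d^rz)=d^rz\otimes1$. By
Lemma \ref{lem:coinv}, $d^rz$ is a nonzero element of $P^{(2)}$. Being a boundary, it is killed by the
edge map. This contradicts Proposition \ref{prop:indep}.
\end{proof}

\section{Multiplicative extensions}\label{sec5}

The associated graded algebra of $\pi_*(X\odot A)$ is now known to be $P\otimes E$. We regard $P$ as a
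subring of $\pi_*(X\odot A)$ through the edge map.

\begin{lem}\label{lem:square}
For every homogeneous $z\in\pi_*(X\odot A)$ there is an $f\in P$ of the same degree with $z^2=f^2$.
\end{lem}

\begin{proof}
We may assume that $z^2\neq0$. By Lemma \ref{lem:D}, $\psi(z^2)=z^2\otimes1$. The map $\psi$ preserves
filtrations, so the leading term of $z^2$ in $E^\infty(A)=E^2(A)$ is coinvariant. By Lemma
\ref{lem:coinv} it lies in $P^{(2)}$, and so has filtration zero. An element of filtration zero equals
its leading term. Hence $z^2\in P^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose bihomogeneous exterior generators of $E$, and let $z$ be one of them. If $z$ has filtration zero,
then it already lies in $\pi_*(X\odot A)$ and has square zero there. Otherwise, choose a representative
$\tilde z$ and write $\tilde z^2=f^2$ as in Lemma \ref{lem:square}. Since $f$ has filtration zero,
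$\tilde z-f$ also represents $z$, and $(\tilde z-f)^2=0$.

These choices define an algebra map $P\otimes E\to\pi_*(X\odot A)$ that is the identity on associated
graded algebras. The filtration is finite in each degree, so the map is an isomorphism. Proposition
\ref{prop:E2} identifies its source with $\bigotimes_nC_n^{\otimes b_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is a special case of the theorem. For (2), Lemma \ref{lem:split} gives
\[k\otimes(X\otimes R)\simeq A\otimes_R(X\otimes R)\simeq\bigoplus_\alpha\LL_X(R;k)[n_\alpha],\]
and the $n_\alpha$ are the degrees of a basis of $\pi_*A=H_*(R;k)$.

For (3), fix $j\geq0$ and take $n>j+1$. The augmented algebra $B=S^n\odot A$ satisfies
$k\otimes_BL_{B/k}\simeq\Sigma^n\TAQ(R;k)$, and $\bar B$ is $n$-connective. By
\cite[Theorem 7.4.3.12]{HA}, $\TAQ_j(R;k)\cong\pi_{n+j}B=(C_n)_{n+j}$. This group contains no products of
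generators. The condition $e(J)\leq n+m_i$ is automatic in this degree, since $e(J)\leq|J|\leq j$.
\end{proof}

\section{Failure of stability at odd primes}\label{sec6}

Let $(R,p,q,d)$ be as in Theorem \ref{thm:odd}, and put $k=\F_p$ and $A=k\otimes R$. Note that $d$ is even
and $2\leq q<p$. The algebra $\pi_*A$ is of finite type and has the following property.
\begin{itemize}
\item[$(*)$] There is a class $u\in\pi_dA$ with $u^q=0$ such that $1,u,\dots,u^{q-1}$ is a basis of
$\pi_*A$ in degrees at most $(q-1)d$.
\end{itemize}
For $\ku$ this follows from the isomorphism $H_*(\ku;k)\cong H_*(\ell;k)\otimes k[u]/(u^{p-1})$ of
\cite[\S2]{Aus05}. Here $\ell$ is the Adams summand, whose homology vanishes in degrees strictly between
$0$ and $2p-2$. For $\ko$, take the invariants of complex conjugation. For $\tmf$, the first class of
positive degree in $H_*(\tmf;\F_3)$ is the class $b_4$ of degree $8$, and $b_4^2=0$; see
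\cite[\S2]{Cul21} and \cite[\S13.1]{BR21}.

We use nothing else about $R$. The mechanism is the one found for truncated polynomial algebras in
\cite{DT18,HKLRZ22}: the relation $u^q=0$ produces a relation over the top cell of a product of $q$
spheres.

Fix $m\geq1$. For $I\subseteq\{1,\dots,q\}$, put $\Pi_I=\prod_{i\in I}S^m$. Let $\Pi$ be the full product,
let $W\subset\Pi$ be the union of the $\Pi_I$ over proper subsets $I$, and let $Z=\Pi_{\{1,\dots,q-1\}}$.
Then $\Pi=W\cup e^{qm}$ and $\Sigma\Pi\simeq\Sigma(W\vee S^{qm})$.

The unit of the adjunction $A\to(\Pi\otimes_kA)^\Pi$ induces a ring map
\[\rho\colon\pi_*A\longrightarrow\pi_*(\Pi\otimes_kA)\otimes H^*(\Pi;k).\]
Write $\rho(u)=u+N$ with $N=\sum_{I\neq\varnothing}z_Ie_I$, where $e_I$ is the product of the coordinate
classes $e_i$ for $i\in I$. The class $z_i=z_{\{i\}}$ has degree $m+d$ and comes from the $i$th coordinate
sphere. We use the same name for its image over any space that contains this sphere. In the reduced
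construction it becomes $\pm\sigma([S^m]\otimes u)$.

\begin{lem}\label{lem:rel}
The product $z_1\cdots z_q$ is divisible by $u$ in $\pi_*(\Pi\otimes_kA)$. There is a class
$c\in\pi_*(Z\otimes_kA)$ with $uc=0$ and $c\equiv z_1\cdots z_{q-1}$ modulo $u$.
\end{lem}

\begin{proof}
We have $(u+N)^q=0$, and all summands of $u+N$ have even degree. The coefficient of $e_1\cdots e_q$ in this
equation is $\pm q!\,z_1\cdots z_q$ plus a multiple of $u$. Since $q<p$, the first claim follows. Over $Z$
we have $N^q=0$, so the corresponding equation reads
\[u\cdot\sum_{j=0}^{q-1}\binom qju^{q-1-j}N^j=0.\]
The coefficient of $e_1\cdots e_{q-1}$ in the sum is $\pm q!\,z_1\cdots z_{q-1}$ modulo $u$. Dividing this
coefficient by $\pm q!$ gives $c$.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $z_1\cdots z_q\neq0$ in $\pi_*(W\odot A)$, and $z_1\cdots z_{q-1}\neq0$ in $\pi_*(Z\odot A)$.
\end{lem}

\begin{proof}
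The second claim follows from the first, since $Z\subset W$. For the first, we map $W\odot A$ to
$Q=D_{m+d}^{\otimes q}$. All mapping spaces below are those of augmented algebras.

The equivalence $D_d\simeq\Omega^mD_{m+d}$ gives a pointed map $S^m\to\Map(D_d,D_{m+d})$. Taking tensor
products gives pointed maps
\[\Pi_I\longrightarrow\Map(D_d^{\otimes I},Q).\]
They are natural in $I$, where an inclusion $I\subset I'$ acts on the right through the projection
$D_d^{\otimes I'}\to D_d^{\otimes I}$.

Let $F$ be the free $\Ee_\infty$-$k$-algebra on a class of degree $d$. Send this class to the sum of the
generators of $D_d^{\otimes q}$. This gives compatible maps $F\to D_d^{\otimes I}$. For proper subsets $I$
the targets are $(q-1)d$-truncated, so these maps factor compatibly through $\tau_{\leq(q-1)d}F$. The
$j$th extended power in $F$ is $k[jd]$ for $j<p$, and it is $jd$-connective for all $j$. By $(*)$, the
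class $u$ therefore induces an equivalence $\tau_{\leq(q-1)d}F\simeq\tau_{\leq(q-1)d}A$. So we obtain
compatible maps $A\to D_d^{\otimes I}$ for proper subsets $I$, each sending $u$ to the sum of the
generators.

Since $W$ is the colimit of these $\Pi_I$, we get a pointed map $W\to\Map(A,Q)$. Its adjoint
$W\odot A\to Q$ sends $z_i$, up to sign, to the generator of the $i$th factor. The product of these
generators is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
For (1), take $m=2qd$ and put
\[X'=Z\vee W,\qquad X=Z\vee\Pi,\qquad Y=X'\vee S^{qm}.\]
Then $\Sigma X\simeq\Sigma Y$. Let $B=X'\otimes_kA$, and consider the class
\[\xi=c\cdot z_1\cdots z_q\in\pi_nB,\qquad n=(2q-1)(m+d)\leq2qm-2.\]
Here $c$ comes from the wedge summand $Z$ and the $z_i$ come from the wedge summand $W$. By Lemma
\ref{lem:nonzero}, the image of $\xi$ in $\pi_*(X'\odot A)=\pi_*(Z\odot A)\otimes\pi_*(W\odot A)$ is
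nonzero. By Lemma \ref{lem:rel}, its image in $\pi_*(X\otimes_kA)$ is zero.

Let $C=S^{qm-1}\otimes_kA$, and let $M$ be the fiber of $C\to A$. The $A$-module $M$ is
$(qm-1)$-connective. Both $X\otimes_kA$ and $Y\otimes_kA$ have the form $B\otimes_CA$. The map $C\to B$ is
induced by the pointed attaching map of the top cell in the first case, and by the constant map in the
second. Compute both by the bar construction relative to $A$. The $j$th skeletal quotient is
$\Sigma^jB\otimes_AM^{\otimes_Aj}$, which is $jqm$-connective. In degrees at most $2qm-2$, each algebra
therefore has the homotopy groups of its $1$-skeleton. That skeleton is the cofiber of the action map
$B\otimes_AM\to B$.

For $Y$ this map is zero. Call it $\alpha$ for $X$. Then
\[\dim\pi_n(Y\otimes_kA)-\dim\pi_n(X\otimes_kA)=\operatorname{rank}\pi_n(\alpha)+\operatorname{rank}\pi_{n-1}(\alpha).\]
The image of $\pi_n(\alpha)$ is the kernel of $\pi_nB\to\pi_n(X\otimes_kA)$, which contains $\xi\neq0$. So
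the difference is positive. Since $\pi_*(X\otimes_kA)=H_*(X\otimes R;k)$, and likewise for $Y$, this
proves (1). In particular, $R$ is not stable.

For (2), take $m=1$, so that $\Pi=T^q$. For connected complexes $K'\subset K$, the Postnikov tower of
$K'\odot A$ gives a spectral sequence
\[E^2_{s,t}=\pi_s\bigl((K/K')\odot A\bigr)\otimes\pi_t(K'\odot A)\Longrightarrow\pi_{s+t}(K\odot A)\]
whose edge map is induced by the inclusion; see \cite[Lemma 3.1]{Gre16}. Apply it to $W\subset T^q$. The
class $z_1\cdots z_q$ has degree $q(d+1)$ and is nonzero in $E^2_{0,*}$ by Lemma \ref{lem:nonzero}. It
maps to zero by Lemma \ref{lem:rel}, because $u$ vanishes in $\pi_*(T^q\odot A)$. Hence it is a boundary,
and
\[\dim\pi_{q(d+1)}(T^q\odot A)<\dim\pi_{q(d+1)}\bigl((W\vee S^q)\odot A\bigr).\]
Applying the same spectral sequence to the skeleta of $W$ bounds the right-hand side by the dimension for
the wedge of spheres on the cells of $T^q$.
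\end{proof}

\subsection*{Statement on AI use}
The results and text of this article were produced by an AI system and have not been refereed.

\end{document}
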